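\documentclass[aps,prd,onecolumn,10pt,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{A nonperturbative bound on the Almeida-Thouless line down to zero temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gaussian Ising spin glass with a large coordination number $z$ is studied on the $d$-dimensional lattice in a uniform field $H$. Correlations and boundary effects are proved to decay exponentially when $H^2>\ln z+g_B(u)+o(1)$, where $u=1/(zT^2)$ and $g_B$ is an explicit function. This holds in every dimension and across the whole low-temperature crossover. For $u\ll1$ the bound reproduces the mean field Almeida-Thouless line, and at $T=0$ it gives $g_B(\infty)=\ln(4/\pi^2)$. The existence of a transition below this line is not proved.
\end{abstract}

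\maketitle

\section{Introduction}

In the Sherrington-Kirkpatrick (SK) model \cite{SK}, the Almeida-Thouless (AT) line \cite{AT} diverges at low temperature as $H^2\simeq\ln[8/(9\pi T^2)]$, in units where the mean field (MF) critical temperature is one. A finite coordination number $z$ should cut off this divergence. From the loop expansion of an effective field theory in $d>6$, Temesv\'ari and Kondor \cite{TK} arrived at
\begin{equation}\label{TK}
 H^2_{\text{AT}}=\ln z+g(u)\,,\qquad u=\frac1{zT^2}\,,\qquad
 g(u)=\ln\frac{8u}{9\pi}+O(u)\,.
\end{equation}
Their calculation requires $u\ll1$, and the replicon couplings of the theory are infinite at $T=0$. They conjectured that $g(\infty)$ is finite, so that the divergence stops at $H^2=\ln z+O(1)$. Other approaches do not decide this question in finite $d$:
\begin{itemize}
\item \emph{SK model.} Replica symmetry has been proved up to the AT line for $T>0$ \cite{Lopatto}. The sparseness of the spins opposing a strong field was used in Ref.~\cite{BER} to prove rapid mixing above a temperature-dependent field.
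\item \emph{Bethe lattice.} The cavity method gives a finite critical field at $T=0$ \cite{PRR}. For large branching number $b$ and couplings $\pm b^{-1/2}$ it satisfies $H^2\simeq\ln(2b/\pi)$ \cite{DNR}. Loops have been included perturbatively \cite{Angelini}.
\item \emph{Rigorous bounds on lattices.} Disagreement percolation \cite{vdBM} needs, at $T=0$, a field that dominates $\sum_j|J_{ij}|$, i.e.\ $H\gtrsim\sqrt z$. Mean-square estimates exploit the random signs of the couplings \cite{FZ,Pei}. For a centered Gaussian \emph{random} field of width $H$, they exclude a glassy phase when $H\gtrsim1/T$ \cite{LR,FPR}. The latter results cover neither $T=0$ nor a uniform field.
\end{itemize}

Here we work directly with the spin model, in any fixed $d$ and for large but finite $z$. We prove the following:
\begin{description}
\item[(i)] The critical field obeys $H_c^2\le\ln z+g_B(u)+o(1)$, with $g_B$ given by Eq.~\eqref{gB}, for all $u$ from $z^{-0.002}$ to $\infty$. The small-$u$ form of $g_B$ is that of Eq.~\eqref{TK}.
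\item[(ii)] In particular $H_c^2(T=0)\le\ln z+\ln(4/\pi^2)+o(1)$. This is the conjectured cutoff, with an explicit constant.
\item[(iii)] The mean size of a zero-temperature droplet changes from one spin to arbitrarily many within the window $H^2=\ln z+O(1)$.
\end{description}
The bound on $H_c$ is one-sided: we do not prove that an AT transition exists. In $d=1$, which our results include, none is expected.

\section{Finite-range model and the influence of a spin}\label{model}

On $\mathbb Z^d$, let $|i-j|$ be the maximum-norm distance divided by an integer range $\rho$. Two sites are neighbors, $i\sim j$, if $0<|i-j|\le1$, so that $z=(2\rho+1)^d-1$. The box $B_r(k)=\{j:|j-k|\le r\}$ has at most $2zr^d$ sites for $r\geq1$. The energy is
\[
 \mathcal H=-\sum_{\{i,j\}:\,i\sim j}J_{ij}\sigma_i\sigma_j-H\sum_i\sigma_i\,,\qquad \sigma_i=\pm1\,,\quad H\ge0\,.
\]
The $J_{ij}$ are independent centered Gaussians of variance $1/z$, and $J_{ij}=0$ for other pairs. We write $\E$ and $\Pb$ for the disorder average and probability, and $\beta=1/T$.

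A \emph{state} $(\Lambda,\tau)$ consists of a finite set $\Lambda$ of free spins and fixed values $\tau_j=\pm1$ outside $\Lambda$, chosen independently of the couplings. Its Gibbs measure is $\mu$, with average $\langle\cdot\rangle$. At $T=0$ it is concentrated on the almost surely unique ground state. Let $f$ be a function of the spins in a finite set $F$, with $|f|\le1$. The \emph{influence} on $f$ of a fixed spin $k\notin\Lambda$ is
\[
 I_k=I_k[f]=\tfrac12\big(\langle f\rangle_{\tau_k=+}-\langle f\rangle_{\tau_k=-}\big)\,.
\]
The quantity to be bounded is
\[
 X(k)=\sup_{(\Lambda,\tau):\,k\notin\Lambda}\E\,I_k^2\quad\text{for }k\notin F\,,\qquad X(k)=1\quad\text{for }k\in F\,.
\]
We also use the total response $\chi_k=\sum_j\E\,I_k[\sigma_j]^2$. At $T=0$ it is the mean number of spins, $k$ included, in the droplet that flips when $\tau_k$ is reversed. Three elementary facts will be needed.

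\begin{itemize}
\item Conditioning on a free spin $j$ gives
\begin{equation}\label{affine}
 \langle f\rangle=\bar f_j+\langle\sigma_j\rangle\,I_j\,,\qquad
 \langle\sigma_jf\rangle-\langle\sigma_j\rangle\langle f\rangle=\big(1-\langle\sigma_j\rangle^2\big)I_j\,.
\end{equation}
Here $I_j$ refers to the free set $\Lambda\setminus j$, and $\bar f_j$ is the mean of the two conditional averages. Neither depends on the field at $j$, or on the couplings between $j$ and fixed spins. By the second formula, $\chi$ bounds the spin glass susceptibility, i.e.\ the sum of the mean-square connected correlations.
\item By Eq.~\eqref{affine}, changing the field at $j$, or its status (free, $+$ or $-$), changes $\langle f\rangle$ by at most $2|I_j|$. For two states that differ only in a finite set $W$, we therefore have
\begin{equation}\label{tele}
 \Big[\E\big(\langle f\rangle-\langle f\rangle'\big)^2\Big]^{1/2}\le2\sum_{j\in W}X(j)^{1/2}\,.
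\end{equation}
\item Reversing the signs of a deterministic set of couplings preserves their law. Bounds for states thus also hold for \emph{hybrid} systems, in which a fixed spin is seen with different prescribed signs by different neighbors.
\end{itemize}

\section{Nonperturbative bound on the AT line}\label{result}

With $\zeta$ a standard Gaussian variable and $\varphi$ its density, define
\begin{equation}\label{gB}
 \Theta(u)=\E\big[2\zeta\coth(2\sqrt u\,\zeta)\big]-\frac1{\sqrt u}\,,\qquad
 g_B(u)=\ln\frac{\Theta(u)^2}{2\pi}\,,
\end{equation}
and
\[
 \lambda=\sqrt z\,\varphi(H)\,\Theta(u)=\exp\Big\{\tfrac12\big[\ln z+g_B(u)-H^2\big]\Big\}\,,\qquad \epsilon=z^{-1/50}\,.
\]
Differentiation shows that $\Theta$ increases from $0$ to $\Theta(\infty)=2\sqrt{2/\pi}$. The limiting forms of $g_B$ are
\begin{equation}\label{limits}
 g_B(u)=\ln\frac{8u}{9\pi}-\frac85\,u+O(u^2)\quad(u\to0)\,,\qquad
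 g_B(u)=\ln\frac4{\pi^2}-\sqrt{\frac{\pi}{2u}}+O\Big(\frac1u\Big)\quad(u\to\infty)\,.
\end{equation}
The subscript refers to the Bethe lattice: replacing $\zeta$ by a random sign gives $g_B(\infty)=\ln(2/\pi)$, the value in Ref.~\cite{DNR}.

\medskip\noindent{\bfseries Theorem.}
{\itshape For every $d\ge1$ there is a $z_0$ such that the following holds for $z\ge z_0$ and $0\le T\le z^{-0.499}$.
\begin{description}
\item[(a)] If $0\le\kappa\le1/2$ and $(\lambda+\epsilon)e^\kappa<1$, then for every $f$
\begin{equation}\label{main}
 \sum_{k}e^{\kappa\,\mathrm{dist}(k,F)}X(k)\le\frac{|F|}{1-(\lambda+\epsilon)e^\kappa}\,.
\end{equation}
\item[(b)] If $\varphi(H)\le z^{-0.499}$ and all neighbors of $k$ are free, then $\chi_k\ge1+(1-\epsilon)\lambda-\epsilon$.
\end{description}}

The consequences are as follows.
\begin{description}
\item[(i)] {\bfseries The high-field phase:} Let $\lambda+\epsilon<1$. By Eq.~\eqref{affine}, connected correlations decay exponentially in mean square, uniformly in the volume. By Eq.~\eqref{tele}, two states whose free sets contain $B_n(0)$ give values of $\langle f\rangle$ whose $L^2$ distance is exponentially small in $n$. The Borel-Cantelli lemma then gives an almost sure thermodynamic limit, which is the same for any two sequences of coupling-independent boundary conditions. This includes the ground state.

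\item[(ii)] {\bfseries The critical field:} Let $H_c(T)$ be the smallest field above which $X$ decays exponentially for all $f$. The spin glass susceptibility can diverge only at $H\le H_c(T)$, and part (a) gives
\begin{equation}\label{Hc}
 H_c^2(T)\le\ln z+g_B(u)+3\epsilon\,,\qquad H_c^2(0)\le\ln z+\ln\frac4{\pi^2}+3\epsilon\,.
\end{equation}
Hence any scaling function in Eq.~\eqref{TK} must satisfy $g\le g_B\le\ln(4/\pi^2)$. By Eq.~\eqref{limits}, the coefficient of its $O(u)$ term is at most $-8/5$.\footnote{These numbers refer to $z$ being the actual number of neighbors. Ref.~\cite{TK} uses an effective coordination number. A constant factor in $z$ rescales $u$ and shifts $g$, leaving $\ln z+\ln u$ unchanged.}

\item[(iii)] {\bfseries Droplets:} Translation invariance and Eq.~\eqref{main} with $f=\sigma_0$, $\kappa=0$ give $\chi_k\le1/(1-\lambda-\epsilon)$. For fixed $\lambda<1$ and $k$ in the bulk, therefore,
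\[
 1+\lambda-o(1)\le\chi_k\le\frac1{1-\lambda}+o(1)\,.
\]
At $T=0$ we have $\lambda=\frac2\pi\sqrt z\,e^{-H^2/2}$. The mean droplet size tends to one if $H^2-\ln z\to+\infty$. It tends to infinity if $H^2-\ln z\to-\infty$ within the range of part (b).
\end{description}

The proof rests on a recursion for $X$, obtained by removing one spin at a time. It is a mean-square analogue of Weitz's recursion \cite{Weitz}. Its closest predecessor is Proposition 5 of Ref.~\cite{LR}, which uses the Gaussian Poincar\'e inequality and carries a factor $\beta^2$. We use only the signs of the couplings, which keeps the recursion finite at $T=0$.

The main difficulty is that a uniform field supplies no independent random variable to average over. We show that almost all neighbors of a spin are frozen, so that their couplings supply one (Sec.~\ref{frozen}). Since $I_k$ is exponentially small at large distances, it is not enough that freezing holds with high probability. The exceptional samples must carry a small \emph{fraction} of the mean-square influence, and we deal with this first.

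\section{Rare configurations of the disorder}\label{rare}

From now on $z$ is large, and $C,c>0$ depend only on $d$. We take $T>0$; all bounds are uniform in $T$, so $T=0$ follows by dominated convergence in each state. We assume
\begin{equation}\label{standing}
 \beta\ge z^{0.499}\,,\qquad\varphi(H)\le z^{-0.499}\,,\qquad\text{and hence}\quad e^{-(H-2)^2/2}\le z^{-0.499+o(1)}\,.
\end{equation}
In part (a) the second condition follows from $\lambda\le1$, because $\Theta(u)\ge\Theta(z^{-0.002})\ge z^{-0.001}$. Errors will be measured by the local average
\[
 Y(k)=\frac1z\sum_je^{-|j-k|}X(j)\,,\qquad\text{for which}\quad X(j)\le ze^{|j-k|}Y(k)\,,\quad Y(j)\le e^{|j-k|}Y(k)\,.
\]
Fix a state and a site $k\notin\Lambda$. Write $B_r=B_r(k)$, and let $D=\{i\in\Lambda:\sigma_i=-1\}$. We denote by $\mu_s$ the Gibbs measure with $\tau_k=s$, and allow $s=0$, which deletes the couplings of $k$. A coupling is \emph{inside} a set if both its endpoints are. Put
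\[
 q=z^{-0.495}\,,\qquad m(r)=qzr^d\,,\qquad r_0=\lceil z^{0.005/d}\rceil\,,\qquad m_0=m(r_0)\in[z^{0.51},2z^{0.51}]\,.
\]
A set of $N$ sites has at most $q^{-n}(1+q)^N\le q^{-n}e^{qN}$ subsets of size at most $n$.

\medskip\noindent{\bfseries Lemma 1 (down spins are sparse).}
{\itshape For each integer $r\ge r_0$ and $s\in\{+,-,0\}$ there is an event $\mathcal P_r^s$, determined by the couplings inside $B_{3r}$ (excluding those of $k$ if $s=0$), outside which
\[
 \mu_s\big(|D\cap B_{2r}|\ge m(r)\big)\le e^{-\beta m(r)}\,.
\]
This remains true if arbitrary fields $|y_i|\le1$ are added. The event $\mathcal P_r=\bigcup_s\mathcal P^s_r$ has probability at most $e^{-m(r)}$.}

\emph{Proof.} Write $m=m(r)$. A \emph{pattern} is an integer $t\in[2r,3r)$ together with a possible value of $D\cap B_{t+1}$ for which
\[
 n\equiv|D\cap B_t|\ge m\,,\qquad|D\cap B_{t+1}|\le1.005\,n\,.
\]
Every configuration with $|D\cap B_{2r}|\ge m$ shows some pattern, since $1.005^r\,m>|B_{3r}|$. Reversing the spins of $D\cap B_t$ lowers the energy by $2Q$, where
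\[
 Q=\sum_{i\in D\cap B_t}\Big(H+\sum_{j\notin D\cap B_t}J_{ij}\sigma_j\Big)\,.
\]
For a given pattern, $Q$ is Gaussian with mean $nH$ and variance at most $n$. Thus $\Pb(Q\le2n)\le e^{-n(H-2)^2/2}\le z^{-0.4985n}$. For given $t$ and $n$ there are at most $q^{-1.005n}e^{Cm}\le z^{0.498n}$ patterns. Let $\mathcal P_r^s$ be the event that $Q\le2n$ for some pattern. Then $\Pb(\mathcal P_r)\le3r\sum_{n\ge m}z^{-0.0005n}\le e^{-m}$.

Outside $\mathcal P^s_r$, each pattern has Gibbs probability at most $e^{-2\beta m}$, even with the added fields. There are at most $r\,2^{|B_{3r}|}\le e^{Cm/q}$ patterns, and $\beta q\to\infty$. \hfill$\square$

\medskip\noindent{\bfseries Lemma 2 (very rare local events).}
{\itshape If an event $\mathcal E$ is determined by the couplings inside $B_{r_0}$ and $\Pb(\mathcal E)\le e^{-m_0}$, then}
\[
 \E\big[\one_{\mathcal E\cup\mathcal P_{r_0}}I_k^2\big]\le e^{-m_0/2}\,Y(k)\,.
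\]

\emph{Proof.} We first show that any event $\mathcal E$ determined by the couplings inside $B_r$ satisfies, uniformly in $r\ge r_0$,
\begin{equation}\label{shell}
 \E\big[\one_{\mathcal E\setminus\mathcal P_r}I_k^2\big]\le\Pb(\mathcal E)\,e^{o(m)}\,Y(k)\,,\qquad m=m(r)\,.
\end{equation}
If $F$ meets $B_{2r}$, then $I_k^2\le1\le ze^{2r}Y(k)$, which suffices because $r\le m/\sqrt z$.

Otherwise, inspect the shells $\Sigma_t=B_t\setminus B_{t-1}$ for $t=r+1,\dots,2r$. Stop at the first one with $|D\cap\Sigma_t|\le m/r$, or at $t=2r$ if there is none. Stopping at $t$ is determined by the spins in $B_t$, and no coupling jumps over a shell. The conditional average of $f$ given these spins is therefore a function $G(t,D\cap\Sigma_t)$ which does not depend on $\tau_k$. It is the average of $f$ in a state with free set $\Lambda\setminus B_t$. With $G_0=G(2r,\emptyset)$, Jensen's inequality gives $I_k^2\le\frac12\sum_{s=\pm}\langle(G-G_0)^2\rangle_s$.

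If no shell qualifies, then $|D\cap B_{2r}|>m$. By Lemma 1, outside $\mathcal P_r$,
\[
 I_k^2\le\sum_{t}\ \sum_{\substack{D'\subset\Lambda\cap\Sigma_t\\|D'|\le m/r}}\big[G(t,D')-G_0\big]^2
 +e^{-\beta m}\sum_{D'\subset\Lambda\cap\Sigma_{2r}}\big[G(2r,D')-G_0\big]^2\,.
\]
Each square is independent of the couplings inside $B_r$. By Eq.~\eqref{tele} its mean is at most $4|B_{2r}|^2ze^{2r}Y(k)=e^{o(m)}Y(k)$. Since $|\Sigma_t|\le Czr^{d-1}$, the first sum has at most $r\exp[C(m/r)\ln z]=e^{o(m)}$ terms. The total weight of the second sum is less than one. This proves Eq.~\eqref{shell}.

Now put $r_i=3^ir_0$. Up to a null set, $\mathcal E\cup\mathcal P_{r_0}$ is covered by $\mathcal E\setminus\mathcal P_{r_0}$ and the events $\mathcal P_{r_i}\setminus\mathcal P_{r_{i+1}}$, $i\ge0$. We apply Eq.~\eqref{shell} to the first with $r=r_0$, and to the others with $r=r_{i+1}$. As $m(r_{i+1})=3^dm(r_i)$, the total is at most $2\sum_ie^{-(1-o(1))m(r_i)}Y(k)\le e^{-m_0/2}Y(k)$. \hfill$\square$

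\medskip
Lemma 2 pays for the entropy of roughly $\sqrt z$ down spins per interaction volume. Some of the events we need are not rare enough for this. They involve the couplings of only a few sites, however, and these can be hidden from the rest of the system by also fixing a sparse random set of spins.

\medskip\noindent{\bfseries Lemma 3 (events carried by few sites).}
{\itshape Let $U\subset B_2$ with $|U|\le\sqrt z$, and let $\mathcal E$ be determined by the couplings with an endpoint in $U$. Then}
\[
 \E\big[\one_{\mathcal E}I_k^2\big]\le\Big(2^{|U|}e^{z^{0.4}}\,\Pb(\mathcal E)^{0.999}+e^{-\sqrt z}\Big)Y(k)\,.
\]

\emph{Proof.} If $F$ meets $B_4$, use $I_k^2\le1\le ze^4Y(k)$. Assume that it does not. The contribution of $\mathcal P_{r_0}$ is bounded by Lemma 2, so it remains to treat $\mathcal E\setminus\mathcal P_{r_0}$.

\emph{Fixing a sparse set.} Let $V$ contain each site of $B_4$ independently with probability $\theta=z^{-3/8}$. Call $V$ regular if $|V|\le C\theta z$ and every site of $B_3$ has at least $\theta z/2$ neighbors in $V$. This has probability $1-o(1)$. Put $\nu=z^{0.245}$. Outside $\mathcal P_{r_0}$, Lemma 1 gives, for $s=\pm$,
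\[
 \E_V\big\langle\nu^{|D\cap V|}\big\rangle_s\le\big\langle e^{\theta\nu|D\cap B_4|}\big\rangle_s\le e^{\theta\nu m_0}+e^{Cz-\beta m_0}\le2e^{\theta\nu m_0}\,.
\]
Let $W=(U\cup V)\cap\Lambda$. By Markov's inequality, with $V$-probability at least $1/2$ the set $V$ is regular and
\[
 \mu_\pm(D\cap W=D')\le\omega(D')\equiv16\,e^{\theta\nu m_0}\,\nu^{-|D'\cap V|}\qquad\text{for all }D'\subset W\,.
\]
Let $G(s,D')$ be the average of $f$ with free set $\Lambda'=\Lambda\setminus W$, with $\tau_k=s$, and with $D'$ the set of down spins in $W$. Jensen's inequality yields, outside $\mathcal P_{r_0}$,
\begin{equation}\label{pin}
 I_k^2\le\E_V\Big[\one_{V\text{ regular}}\sum_{s=\pm}\sum_{D'\subset W}\omega(D')\,\big[G(s,D')-G(+,\emptyset)\big]^2\Big]\,.
\end{equation}
The weights do not depend on the couplings. For regular $V$,
\begin{equation}\label{weights}
 \sum_{D'}\omega(D')\le16\cdot2^{|U|}e^{\theta\nu m_0+|V|/\nu}\le2^{|U|}e^{Cz^{0.38}}\,.
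\end{equation}

The two systems compared in Eq.~\eqref{pin} differ only in the fields exerted by the fixed spins on $\Lambda'\cap B_5$. Change these fields one site at a time. By Eq.~\eqref{affine}, each square is at most $4|B_5|\sum_{j\in\Lambda'\cap B_5}\hat I_j^2$, where $\hat I_j$ is the influence of $j$ in a hybrid system. It is a function of the couplings inside $\Lambda'$ and of one vector
\[
 b_i=\sum_{i'\notin\Lambda'}\pm J_{ii'}\,,\qquad i\in\Lambda'\,,
\]
with deterministic signs.

\emph{Hiding the event.} The couplings inside $\Lambda'$ are independent of $(\one_{\mathcal E},b)$. Hence $\E[\one_{\mathcal E}\hat I_j^2]=\E[\Pb(\mathcal E|b)\,\hat I_j^2]$. The $b_i$ involve disjoint sets of couplings. For regular $V$, the couplings to $U$ account for a fraction at most $\varrho^2\equiv2z^{-1/8}$ of the variance of each $b_i$. Any linear function of $b$ thus has correlation at most $\varrho$ with any linear function of the couplings of $U$.

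For jointly Gaussian vectors $x$ and $b$ with this property, Nelson's hypercontractive inequality \cite{Nelson} states that $\|\E[\Phi(x)|b]\|_p\le\|\Phi(x)\|_{1+\varrho^2(p-1)}$ for $p\ge1$. Taking $p=z^{0.12}$ gives $\|\Pb(\mathcal E|b)\|_p\le\Pb(\mathcal E)^{0.999}$. By Markov's inequality, the event
\[
 \mathcal E'=\big\{\Pb(\mathcal E|b)>e^{z^{0.395}}\,\Pb(\mathcal E)^{0.999}\big\}
\]
has probability at most $\exp(-z^{0.515})\le e^{-m_0}$. It involves only the $b_i$ at neighbors of $U$, so it is determined by the couplings inside $B_4\subset B_{r_0}(j)$. Lemma 2, applied at $j$ in the hybrid system, gives
\[
 \E\big[\one_{\mathcal E}\hat I_j^2\big]\le e^{z^{0.395}}\,\Pb(\mathcal E)^{0.999}X(j)+e^{-m_0/2}\,Y(j)\,.
\]
Insert this into Eq.~\eqref{pin}, and use Eq.~\eqref{weights} with $|U|\le\sqrt z\ll m_0$. \hfill$\square$

\section{Frozen neighbors of a spin}\label{frozen}

Consider a state and a site $l\notin\Lambda$. In this section the boxes and the events of Sec.~\ref{rare} are centered at $l$. Set
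\[
 \delta_1=z^{-0.08}\,,\quad\delta_2=z^{-0.05}\,,\quad\delta_3=z^{-0.03}\,,\qquad
 n_1=\lceil z^{0.43}\rceil\,,\quad n_2=\lceil z^{0.46}\rceil\,.
\]
We call the couplings not incident to $l$ the \emph{environment}. Let $\mathcal J$ be the event that $|J_{lj}|\le\delta_1/32$ for all $j\in\Lambda$, and that the sum of $|J_{lj}|$ over any $2n_2$ or fewer sites $j\in\Lambda$ is at most $\delta_3$.

\medskip\noindent{\bfseries Lemma 4.}
{\itshape There are an event $\mathcal G$, a set $S\subset\Lambda\cap B_1$ and signs $s_i$, all determined by the environment, such that
\begin{equation}\label{good}
 \Pb\big((\mathcal G\cap\mathcal J)^c\big)\le e^{-z^{0.3}}\,,\qquad
 \E\big[\one_{(\mathcal G\cap\mathcal J)^c}\,I_l^2\big]\le e^{-z^{0.3}}\,Y(l)\,.
\end{equation}
On $\mathcal G$ we have $|S|\le2n_2$ and, for $\tau_l=0$ and any added fields $|y_i|\le\delta_1/8$,}
\begin{equation}\label{freeze}
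 \mu(\sigma_i\ne s_i)\le e^{-z^{0.4}}\qquad\text{for all }i\in(\Lambda\cap B_1)\setminus S\,.
\end{equation}

\emph{Proof.} For $i\in\Lambda$, let
\[
 h_i=H+\sum_{j\in\Lambda}J_{ij}+\sum_{j\notin\Lambda,\ j\ne l}J_{ij}\tau_j
\]
be the local field when all free spins are up. Put $s_i=\operatorname{sgn}h_i$ and $D_*=\{i\in\Lambda\cap B_2:h_i<0\}$. Call $i$ \emph{rough} if the sum of $|J_{ij}|$ over some $2n_1$ or fewer sites $j\in\Lambda$ exceeds $\delta_2/8$. The event $\mathcal G$ requires that $\mathcal P^0_{r_0}$ does not occur, and that the following four conditions hold.

\begin{description}
\item[(G1)] $|D_*|<m_0$.

For $n=\lceil m_0\rceil$ given sites, the sum of the $h_i$ has mean $nH$ and variance at most $n(1+n/z)$. By Eq.~\eqref{standing}, the failure probability is at most $(Cz/n)^nz^{-0.498n}\le z^{-0.007n}$.

\item[(G2)] For every $M\subset\Lambda\cap B_2$ with $|M|\ge n_1$, and every $x\in\{0,\pm1,\pm2\}^{\Lambda\cap B_3}$ with at most $2m_0$ nonzero entries,
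\[
 \sum_{i\in M}\Big|\sum_jJ_{ij}x_j\Big|\le\frac{\delta_1}8\,|M|\,.
\]
By averaging over subsets, it suffices to take $|M|=n_1$. After choosing a sign for each absolute value, the sum is a centered Gaussian of variance at most $16n_1m_0/z$. There are $e^{O(m_0\ln z)}$ choices of $M$, $x$ and signs. The failure probability is at most $\exp(Cm_0\ln z-c\,\delta_1^2n_1z/m_0)\le\exp(-z^{0.75})$.

\item[(G3)] Fewer than $n_1$ sites of $\Lambda\cap B_1$ are rough.

If this fails, the Cauchy-Schwarz inequality gives a set of at most $2n_1^2$ couplings inside $B_2$ with $z\sum J^2\ge cz\delta_2^2=cz^{0.9}$. Since $\E e^{zJ^2/4}=\sqrt2$, the probability is at most $\exp(Cn_1^2\ln z-cz^{0.9})\le\exp(-z^{0.75})$.

\item[(G4)] For $\alpha=1,2$, fewer than $n_\alpha$ sites of $\Lambda\cap B_2$ have $|h_i|\le\delta_\alpha$.

For a set $U$ of $n_\alpha$ sites, the covariance matrix of $(h_i)_{i\in U}$ differs from the identity by at most $z^{-1/2}$ in operator norm. Bounding the Gaussian density, the event that all these $|h_i|\le\delta_\alpha$ has probability at most $(\delta_\alpha z^{-0.498})^{n_\alpha}$. There are at most $(Cz/n_\alpha)^{n_\alpha}$ sets $U$, and
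\begin{equation}\label{count}
 \frac{2Cz}{n_\alpha}\,\big(\delta_\alpha z^{-0.498}\big)^{0.999}\le z^{-0.007}\,.
\end{equation}
\end{description}
Finally, a union bound over sets and signs gives
\[
 \Pb(\mathcal J^c)\le2ze^{-cz\delta_1^2}+(3z)^{2n_2}e^{-z\delta_3^2/(4n_2)}\le\exp(-z^{0.47})\,.
\]
These estimates prove the first inequality in Eq.~\eqref{good}. For the second, apply Lemma 2 to $\mathcal P^0_{r_0}$ and to the failure of (G1)--(G3). Apply Lemma 3 to $\mathcal J^c$ with $U=\{l\}$, and to each of the events in (G4). By Eq.~\eqref{count}, the latter contribute at most $\big(e^{z^{0.4}}z^{-0.007n_\alpha}+(Cz)^{n_\alpha}e^{-\sqrt z}\big)Y(l)$ in total for each $\alpha$.

Now assume $\mathcal G$. By Lemma 1, we may restrict to configurations with $|D\cap B_3|<m_0$, at a cost $e^{-\beta m_0}$ in Gibbs probability. Let $M=\{i\in\Lambda\cap B_2:\sigma_i\ne s_i\}$, the symmetric difference of $D\cap B_2$ and $D_*$. Reversing the spins of $M$ lowers the energy by
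\[
 2\sum_{i\in M}\Big[|h_i|+s_iy_i+s_i\sum_{j\in\Lambda\cap B_3}J_{ij}x_j\Big]\,,\qquad x_j=\sigma_j\one_{j\notin M}-1\,.
\]
The vector $x$ is supported in $(D\cap B_3)\cup D_*$, so (G2) applies. If $|M|\ge2n_1$, then (G4) gives $\sum_M|h_i|\ge\delta_1|M|/2$, and the energy drops by at least $\delta_1|M|/2$. For given $M$ the reversal is injective, so
\[
 \mu(|M|\ge2n_1)\le e^{-\beta m_0}+\sum_{n\ge2n_1}\big(Cze^{-\beta\delta_1/2}\big)^n\le e^{-\sqrt z}\,.
\]

Let $S$ consist of the sites $i\in\Lambda\cap B_1$ that are rough, or have $|h_i|\le\delta_2$, or have $|\sum_{j\in D_*}J_{ij}|>\delta_1/8$. By (G2)--(G4), $|S|\le n_2+2n_1\le2n_2$. For $i\in(\Lambda\cap B_1)\setminus S$ and $|M|<2n_1$, the actual local field $h_i+y_i-2\sum_{j\in D}J_{ij}$ differs from $h_i$ by at most $\delta_1/8+\delta_1/4+\delta_2/4\le\delta_2/2$. If $\sigma_i\ne s_i$, reversing this one spin lowers the energy by at least $\delta_2$. Thus $\mu(\sigma_i\ne s_i)\le e^{-\sqrt z}+e^{-\beta\delta_2}$, which gives Eq.~\eqref{freeze}. \hfill$\square$

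\section{Recursion for the mean-square influence}\label{recursion}

We now prove the Theorem. The notation $O(z^{-\infty})$ means smaller than any power of $z$, uniformly in the state and in the parameters.

\begin{description}
\item[(i)] {\bfseries Transmission through one bond:}
Define
\[
 a(J,h)=\tfrac12\big[\tanh\beta(h+J)-\tanh\beta(h-J)\big]\,,\qquad
 w(h,\Delta)=\E\,a(J+\Delta,h)^2\,,
\]
where the average is over one coupling $J$. Write $t_\pm=\tanh\beta(h\pm J)$. The identity
\[
 (t_+-t_-)^2=2(t_+-t_-)\coth(2\beta J)-(1-t_+^2)-(1-t_-^2)
\]
gives
\[
 A(J)\equiv\int a(J,h)^2\,dh=2J\coth(2\beta J)-T\,,\qquad\text{so that}\qquad z\varphi(H)\,\E A(J)=\lambda\,.
\]
The function $A$ is even, increases with $|J|$, and is at most $2|J|$. Since $|J+\Delta|$ is stochastically larger than $|J|$, we have $\E A(J+\Delta)\ge\E A(J)$.

We have $0\le w\le1$. Also, $w$ is $2\sqrt z$-Lipschitz in each variable, because $\int\beta\cosh^{-2}(\beta x)\,dx=2$ and the density of $J$ is at most $\sqrt{z/2\pi}$. If $|\Delta|\le\delta_3$ and $|h|>3\delta_3$, then $w(h,\Delta)\le\Pb(|J|>|h|/3)+e^{-\beta|h|}$, whose integral over these $h$ is $O(z^{-\infty})$.

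Let $\xi$ be a centered Gaussian of variance $1-O(z^{-1/2})$. Within distance $4\delta_3$ of $-H$, its density is $\varphi(H)[1+O(z^{-0.025})]+O(z^{-\infty})$, as one sees by treating $H\le\ln z$ and $H>\ln z$ separately. Hence, for $|x|,|\Delta|\le\delta_3$,
\begin{equation}\label{flat}
 \E\,w(H+\xi+x,\Delta)=\big[1+O(z^{-0.025})\big]\,\varphi(H)\,\E A(J+\Delta)+O(z^{-\infty})\,.
\end{equation}

\item[(ii)] {\bfseries Removing one spin:}
Let $k\notin\Lambda\cup F$. Regard $\langle f\rangle_{\tau_k=+}$ as a function of the signs of the $J_{kl}$, $l\in\Lambda$, with all else fixed. Reversing $\tau_k$ is the same as reversing all these signs. So $I_k$ is the odd part of this function, and its mean square is at most the variance. By the Efron-Stein inequality \cite{ES}, the variance is at most the sum over $l$ of the mean squares of the half-differences under reversal of the $l$th sign.

Write $\langle\sigma_l\rangle=\tanh\beta(\psi_l+J_{kl})$, where $\psi_l$ does not depend on $J_{kl}$. By Eq.~\eqref{affine}, the $l$th half-difference is $\pm a(J_{kl},\psi_l)I_l$. Since $J_{kl}$ is independent of $(\psi_l,I_l)$,
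\begin{equation}\label{ES}
 \E\,I_k^2\le\sum_{l\in\Lambda,\ l\sim k}\E\big[w(\psi_l,0)\,I_l^2\big]\,.
\end{equation}

\item[(iii)] {\bfseries The field of the frozen neighbors:}
Fix $l$ and apply Lemma 4 with the free set $\Lambda_l=\Lambda\setminus l$ and $\tau_k=+$. Let $Z(y)$ be the partition function of $\Lambda_l$ with $\tau_l=0$ and added fields $y$. With $y_j=J_{lj}$,
\[
 \psi_l=H+\sum_{j\notin\Lambda,\ j\ne k}J_{lj}\tau_j+\frac T2\ln\frac{Z(y)}{Z(-y)}\,.
\]
Let $R$ be the set of free neighbors of $l$ outside $S$, and let $y_S$ be $y$ restricted to $S$. On $\mathcal G\cap\mathcal J$, switch off the fields on $R$ continuously. Equation \eqref{freeze} holds along the way, and gives
\begin{equation}\label{psi}
 \psi_l=H+\xi+\psi_S+O(z^{-\infty})\,,\qquad
 \xi=\sum_{j\notin\Lambda,\ j\ne k}J_{lj}\tau_j+\sum_{j\in R}J_{lj}s_j\,,\qquad
 \psi_S=\frac T2\ln\frac{Z(y_S)}{Z(-y_S)}\,.
\end{equation}
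Here $|\psi_S|\le\sum_{j\in S}|J_{lj}|\le\delta_3$. Conditionally on $y_S$ and on an environment in $\mathcal G$, the variable $\xi$ is a centered Gaussian of variance $1-(|S|+1)/z$.

It remains to decouple $I_l$ from $\xi$. Take independent copies $J'_{lj}$ of the couplings of $l$. The event $\mathcal J'$ that all $|J'_{lj}|\le\delta_1/32$ has probability $1-O(z^{-\infty})$. Let $I_l'$ be $I_l$ with $J_{lj}$ replaced by $J'_{lj}$ for $j\in R$. Make these replacements one at a time, for each of $\tau_l=\pm$. On $\mathcal G\cap\mathcal J\cap\mathcal J'$, each one changes $\langle f\rangle$ by at most $2e^{-z^{0.4}}|I_j|$, by Eqs.~\eqref{affine} and \eqref{freeze}. As $R$ is determined by the environment, all intermediate sets of couplings have the original law. Consequently
\[
 \E\,I_l'^2\le X(l)\,,\qquad
 \E\big[\one_{\mathcal G\cap\mathcal J\cap\mathcal J'}(I_l-I_l')^2\big]\le O(z^{-\infty})\,Y(l)\,.
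\]
In $\E[w(\psi_l,0)I_l^2]$ we restrict to $\mathcal G\cap\mathcal J$ by Eq.~\eqref{good}, and insert the independent factor $\one_{\mathcal J'}/\Pb(\mathcal J')$. We then use $I_l^2\le(1+1/z)I_l'^2+(1+z)(I_l-I_l')^2$, Eq.~\eqref{psi}, and the Lipschitz bound on $w$:
\[
 \E\big[w(\psi_l,0)I_l^2\big]\le\Big(1+\frac2z\Big)\,
 \E\big[\one_{\mathcal G}\one_{|\psi_S|\le\delta_3}\,w(H+\xi+\psi_S,0)\,I_l'^2\big]+O(z^{-\infty})\,Y(l)\,.
\]
Both $\psi_S$ and $I_l'$ are functions of the environment, $y_S$ and $J'$ alone. We may therefore integrate over $\xi$ by Eq.~\eqref{flat}. For $\lambda\le1$ the result is
\begin{equation}\label{step}
 z\,\E\big[w(\psi_l,0)I_l^2\big]\le\Big(\lambda+\frac\epsilon2\Big)X(l)+O(z^{-\infty})\,Y(l)\,.
\end{equation}

\item[(iv)] {\bfseries Proof of part (a):}
Insert Eq.~\eqref{step} into Eq.~\eqref{ES} and take the supremum over states. This gives the convolution inequality
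\[
 X\le\one_F+K*X\,,\qquad K(j)=\frac{\lambda+\epsilon/2}z\,\one_{j\sim0}+z^{-11}e^{-|j|}\,.
\]
Since $\sum_je^{-|j|/2}\le Cz$, we have $\sum_je^{\kappa|j|}K(j)\le(\lambda+\epsilon)e^\kappa<1$. As $X$ is bounded, iteration gives $X\le\sum_{n\ge0}K^{*n}*\one_F$. Summing with the weight $e^{\kappa\,\mathrm{dist}(k,F)}$ proves Eq.~\eqref{main}.

\item[(v)] {\bfseries Proof of part (b):}
For $l\sim k$, let $\psi_l^\pm$ be the field $\psi_l$ for $\tau_k=\pm$, so that $\langle\sigma_l\rangle=\tanh\beta(\psi_l^\pm\pm J_{kl})$. Averaging over $J_{kl}$ gives
\[
 \E\,I_k[\sigma_l]^2=\E\,w\Big(\frac{\psi_l^++\psi_l^-}2,\frac{\psi_l^+-\psi_l^-}2\Big)\,.
\]
Take $\mathcal G$ and $S$ as in step (iii). Add to $\mathcal G$ the condition that $|J_{kj}|\le\delta_1/32$ for all $j\ne l$, which fails with probability $O(z^{-\infty})$. Reversing $\tau_k$ adds the fields $-2J_{kj}$. On $\mathcal G\cap\mathcal J$ the total added fields stay below $\delta_1/8$, so Eq.~\eqref{psi} holds for both signs, with the \emph{same} $\xi$ and with $|\psi_S^\pm|\le\delta_3$.

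After substituting Eq.~\eqref{psi}, we may replace $\mathcal J$ by the event $\sum_{j\in S}|J_{lj}|\le\delta_3$, at a cost $O(z^{-\infty})$. This event does not involve $\xi$. Equation \eqref{flat} and $\E A(J+\Delta)\ge\E A(J)$ now give $z\,\E I_k[\sigma_l]^2\ge(1-\epsilon)\lambda-\epsilon$. Summing over the $z$ neighbors and adding $I_k[\sigma_k]^2=1$ completes the proof. \hfill$\square$
\end{description}

\section{What remains open: the region below the bound}

{\bfseries Existence and position of the transition:}
Equation \eqref{Hc} shows that loops cannot push a finite-dimensional AT line above $H^2=\ln z+g_B(u)$, up to $o(1)$, even where the loop expansion of Ref.~\cite{TK} breaks down. A lower bound on $H_c$ is not obtained. Part (b) shows that droplets become large just below this window as $z\to\infty$, but not that their mean size diverges at fixed $z$.

Heuristically, $g=g_B$ should not be expected at fixed $d$ and $u\gtrsim1$. Only $O(1)$ spins per interaction volume then have local fields as small as a single coupling, and the short loops among them, which Eq.~\eqref{ES} discards, survive as $z\to\infty$.

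{\bfseries Range of the result:}
The boundary conditions were assumed to be independent of the couplings, so Gibbs states selected by coupling-dependent boundary conditions are not excluded. The numerical exponents were chosen for convenience, and the resulting $z_0$ is very large. The argument also uses $T\le z^{-0.499}$ to freeze the spins. It says nothing about the other nonperturbative region identified in Ref.~\cite{TK}, near the zero-field critical point.

\end{document}
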